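\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{result}{Theorem}

\DeclareMathOperator{\alt}{Alt}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\inv}{^{-1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\conj}{\mathrm{Conj}}
\newcommand{\rf}{\mathrm{Rf}}

\title{Prescribing residual finiteness and conjugacy separability growth with wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vandeputte proved that any two sufficiently fast growing functions $F_1\leq F_2$ are the residual finiteness growth and the conjugacy separability growth of a single finitely generated group. We give a short, self-contained proof of this theorem. Our group is an explicit $2$-generated subgroup of a product of wreath products, and the only outside fact we use is that $\alt(5)$ is simple. The argument also lowers the required rate of growth to exponential.
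\end{abstract}

\section{Introduction}
Let $G$ be a group with a finite generating set $S$. The residual finiteness growth $\rf_G^S(n)$ of Bou-Rabee \cite{BouRabee} records how large a finite quotient one may need to detect a non-trivial element of word norm at most $n$. The conjugacy separability growth $\conj_G^S(n)$ of Lawton, Louder and McReynolds \cite{LLM} does the same for telling apart the conjugacy classes of two such elements. Both functions are studied up to rescaling of the argument, an equivalence written $\simeq$. One always has $\rf_G^S\leq\conj_G^S$.

We are concerned with the question of which functions arise in this way. Bou-Rabee and Seward \cite{BouRabeeSeward} adapted groups of B.H. Neumann \cite{Neumann} to make $\rf_G$ exceed any given function. Bradford \cite{Bradford} refined their method and obtained $\rf_G\simeq F$ for every non-decreasing $F:\NN\rightarrow\NN$ with the following two properties.
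\begin{itemize}
\item[(A)] For some $c,\epsilon>0$ and all large $n$, we have $F(n)\geq\exp\left(cn\log(n)^2\log\log(n)^{1+\epsilon}\right)$.
\item[(B)] For some $C_1>1$, some $C_2\in\NN$ and all $n$, we have $F(n)^{C_1}\leq F(C_2n)$.
\end{itemize}
Vandeputte \cite{Vandeputte} showed that the same functions occur as $\conj_G$, and moreover that $\rf_G$ and $\conj_G$ can be prescribed independently.

Since then, Darbinyan \cite{Darbinyan} has realised functions above $\exp(\epsilon n\log n)$ as the residual finiteness growth of solvable groups, and Vandeputte \cite{VandeputteHall} has found torsion-free groups with a large gap between $\rf_G$ and $\conj_G$. Neither result prescribes both functions, and we know of no proof of that statement other than the one in \cite{Vandeputte}.

In this article we give a simpler proof of the two theorems of \cite{Vandeputte}. It works with a weaker condition in place of (A):
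\begin{itemize}
\item[(A$'$)] For some $c>0$ and all large $n$, we have $F(n)\geq\exp(cn)$.
\end{itemize}

\begin{result}\label{thm:one}
Every non-decreasing $F:\NN\rightarrow\NN$ with properties \textup{(A$'$)} and \textup{(B)} satisfies $F\simeq\conj_G$ for some $2$-generated conjugacy separable group $G$.
\end{result}

This is the case $F_1=F_2$ of the main theorem.

\begin{result}\label{thm:two}
For all non-decreasing $F_1,F_2:\NN\rightarrow\NN$ with properties \textup{(A$'$)} and \textup{(B)} and with $F_1\leq F_2$, there is a $2$-generated conjugacy separable group $G$ with
$$\rf_G\simeq F_1\qquad\text{and}\qquad\conj_G\simeq F_2.$$
\end{result}

The groups in \cite{Vandeputte} are assembled from alternating groups of large prime degree. Their analysis needs primes in arithmetic progressions, a counting argument to select the parameters, estimates for factorials, and an appendix computing cycle structures and the sign of a conjugator. It also relies on several lemmas of \cite{Bradford}, and on bounds for conjugator length and conjugacy separability in lamplighter groups (see \cite{Sale,FerovPengitore}). We use the groups $\alt(5)\wr\ZZ_m$ instead, where $m$ is a power of $3$ or twice a power of $3$, and need none of these ingredients. The gap between $\rf$ and $\conj$ then has a simple cause: a shift by two positions is transitive on $\ZZ_m$ exactly when $m$ is odd.

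Several ideas come from earlier work. Lower bounds are obtained by placing short commutators in large finite normal subgroups, as in \cite{BouRabeeSeward,Bradford}. From \cite{Vandeputte} we keep the extra lamplighter coordinate, the correction of a conjugator in finitely many coordinates, and above all the use of a geometric chain of factors of which only the last separates a given pair of conjugacy classes. Products of wreath products with two generating lamps placed far apart were used by Brieussel \cite{Brieussel} and by Brieussel and Zheng \cite{BrieusselZheng}, and isolating one lamp by a commutator goes back to \cite{NeumannNeumann}. The congruences $i\equiv\pm3^k\pmod{3^{k+1}}$ also govern the commutators in \cite{VandeputteHall}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:construction} constructs the group. In Section~\ref{sec:conj} we bound its conjugacy separability growth from above. Section~\ref{sec:gap} contains the other three bounds and completes the proof of Theorem~\ref{thm:two}.

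\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}
We write $\NN=\{1,2,\ldots\}$, $\ZZ_m=\ZZ/m\ZZ$ and $[g,h]=ghg\inv h\inv$. Logarithms are natural. The $3$-cycles $x=(0,1,2)$ and $y=(2,3,4)$ generate the non-abelian simple group $\alt(5)$. We put $\gamma=[x,y]\neq1$.

Let $W_m=\alt(5)\wr\ZZ_m$, a group of order $m\,60^m\leq120^m$. For $\omega\in\alt(5)$ and $i\in\ZZ$, let $\omega_{[i]}$ be the element of the base group $\alt(5)^m$ with entry $\omega$ in position $i\bmod m$ and trivial entries elsewhere. The generator $\tau$ of $\ZZ_m$ acts by $\tau\omega_{[i]}\tau\inv=\omega_{[i+1]}$.

The lamplighter group $L=\ZZ_3\wr\ZZ$ consists of the pairs $(f,s)\in\ZZ_3[X,X\inv]\times\ZZ$, with product
$$(f,s)(f',s')=(f+X^sf',s+s').$$
For $\ell\in\NN$, reducing $f$ modulo $1-X^\ell$ and $s$ modulo $\ell$ gives a quotient $L_\ell$ of order $\ell\,3^\ell\leq120^\ell$. A Laurent polynomial is \emph{supported} in an interval if all exponents occurring in it lie in that interval. Comparing lowest and highest terms gives
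\begin{equation}\label{eq:support}
(1-X^\ell)u\text{ is supported in }I\quad\Longrightarrow\quad u\text{ and }X^\ell u\text{ are supported in }I.
\end{equation}
In particular $u=0$ if the interval $I$ has length less than $\ell$.

\subsection{Separability}
Let $\norm{\cdot}$ be the word norm on $G$ with respect to $S$. For $g\neq1$, let $\rf_G(g)$ be the least order of a finite quotient of $G$ in which $g$ is non-trivial. For non-conjugate $g_1,g_2$, let $\conj_G(g_1,g_2)$ be the least order of a finite quotient in which they remain non-conjugate. The group is \textbf{residually finite}, respectively \textbf{conjugacy separable}, if such quotients always exist. The growth functions $\rf_G^S(n)$ and $\conj_G^S(n)$ are the maxima of these quantities over elements of norm at most $n$.

For non-decreasing functions, $F\prec F'$ means that for some $C\in\NN$ we have $F(n)\leq F'(Cn)$ for all $n\in\NN$. We write $F\simeq F'$ if $F\prec F'$ and $F'\prec F$. Changing $S$ distorts the word norm by a bounded factor, so up to $\simeq$ we may drop $S$ from the notation.

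\section{The construction}\label{sec:construction}
Let $F_1,F_2$ be as in Theorem~\ref{thm:two}. Replacing both $F_i(n)$ by $F_i(Kn)$ affects neither the hypotheses nor the conclusion, so by (A$'$) we may assume that $\log F_1(n)\geq3n$ for all $n$. By iterating (B), we find a power $b\geq3$ of $3$ such that
\begin{equation}\label{eq:cube}
F_i(n)^3\leq F_i(bn)\qquad\text{for }i=1,2\text{ and all }n\in\NN.
\end{equation}
Let $R=\{1,b,b^2,\ldots\}$. For $r\in R$, let $p(r)$ and $q(r)$ be the least powers of $3$ that are at least $\log F_1(r)$ and $\log F_2(r)$ respectively. Then $p$ and $q$ are non-decreasing, and $3r\leq p(r)\leq q(r)$. Put
$$M(r)=\{p(r),\,3p(r),\,9p(r),\ldots,q(r)\}\cup\{2q(r)\}.$$
Every member of $M(r)$ is a multiple of $3r$, and $2q(r)$ is the only even one. Also \eqref{eq:cube} gives $q(br)\geq3q(r)$, so for $\rho\in R$ we have
\begin{equation}\label{eq:sum}
\sum_{r\leq\rho}\ \sum_{m\in M(r)}m\ \leq\ \sum_{r\leq\rho}4q(r)\ \leq\ 6q(\rho).
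\end{equation}
Here and below, $r$ ranges over $R$.

Consider the product
$$G_0=\Big(\prod_{r\in R}\ \prod_{m\in M(r)}W_m\Big)\times L,$$
with projections $\pi_{r,m}:G_0\rightarrow W_m$ and $\pi_\infty:G_0\rightarrow L$. Define $a,t\in G_0$ by
$$\pi_{r,m}(a)=x_{[0]}y_{[r]},\qquad\pi_{r,m}(t)=\tau,\qquad\pi_\infty(a)=(1,0),\qquad\pi_\infty(t)=(0,1).$$
Our group is $G=\langle a,t\rangle$, with $S=\{a,t\}$. The elements $a_i=t^iat^{-i}$ have order $3$ and commute in $L$. Since $\pi_{r,m}(a_i)=x_{[i]}y_{[i+r]}$, we also have
\begin{equation}\label{eq:commute}
\pi_{r,m}([a_i,a_j])=1\qquad\text{unless }i-j\equiv\pm r\pmod m.
\end{equation}

\begin{lemma}\label{lem:commutator}
Let $r\in R$ and $i\equiv r\pmod{3r}$. Then $\pi_{r,m}([a_i,a_0])=\gamma_{[r]}$ for each $m\in M(r)$ dividing $i-r$, and all other coordinates of $[a_i,a_0]$ are trivial.
\end{lemma}
\begin{proof}
If $m$ divides $i-r$, the coordinate is $[x_{[r]}y_{[2r]},x_{[0]}y_{[r]}]=\gamma_{[r]}$, because $0,r,2r$ are distinct modulo $m$. Conversely, suppose that the coordinate with index $(r',m)$ is non-trivial, so that $i\equiv\pm r'\pmod m$ by \eqref{eq:commute}. As $3r'$ divides $m$, the largest power of $3$ dividing $i$ is $r'$, and hence $r'=r$. The sign is $+$ because $r\not\equiv-r\pmod{3r}$.
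\end{proof}

Let $B_{r,m}\cong\alt(5)^m$ be the base group of the factor with index $(r,m)$. It is a normal subgroup of $G_0$.

\begin{lemma}\label{lem:base}
Each $B_{r,m}$ is contained in $G$. A homomorphism defined on $G$ is either trivial or injective on $B_{r,m}$.
\end{lemma}
\begin{proof}
Fix $r$ and use induction on $m\in M(r)$. Write $A_i$ for the copy of $\alt(5)$ in position $i$ of $B_{r,m}$. By Lemma~\ref{lem:commutator}, $[a_{r+m},a_0]$ is the product of $\gamma_{[r]}\in A_r$ and of elements of groups $B_{r,m'}$ with $m'<m$. The latter lie in $G$ by induction, so $G\cap A_r\neq1$. This intersection is normalised by $a_r$ and $a_0$, which act on $A_r$ as conjugation by $x$ and $y$. By simplicity $A_r\leq G$, and conjugating by powers of $t$ gives $B_{r,m}\leq G$.

Now let a normal subgroup of $G$ contain an element $v\in B_{r,m}$ with a non-trivial entry in position $i$. Then it contains $[v,A_i]$, which is a non-trivial subgroup of $A_i$. It therefore contains $A_i$ by simplicity, and all of $B_{r,m}$ by conjugation with powers of $t$.
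\end{proof}

For $\rho\in R$ we thus have a finite normal subgroup
$$N_\rho=\prod_{r\leq\rho}\ \prod_{m\in M(r)}B_{r,m}$$
of $G$. For $f=\sum e_iX^i\in\ZZ_3[X,X\inv]$, write $a^f=\prod a_i^{e_i}$, with the factors in increasing order of $i$. Then $t^ja^ft^{-j}=a^{X^jf}$ for all $j\in\ZZ$, and $\pi_\infty(a^ft^s)=(f,s)$. The next lemma says that, modulo $N_\rho$, short elements can be handled as in $L$.

\begin{lemma}\label{lem:normalform}
Let $\rho\in R$ and $4n\leq\rho$.
\begin{enumerate}
\item[(i)] If $f$ and $f'$ are supported in $[-2n,2n]$, then $a^fa^{f'}\equiv a^{f+f'}\pmod{N_\rho}$.
\item[(ii)] Let $\norm g\leq n$ and $\pi_\infty(g)=(f,s)$. Then $\abs s\leq n$ and $g\in\langle a_{-n},\ldots,a_n\rangle t^s$. Moreover $f$ is supported in $[-n,n]$ and $g\equiv a^ft^s\pmod{N_\rho}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\abs{i-j}\leq\rho<r$ and $m\geq3r$, then $i-j\not\equiv\pm r\pmod m$. So by \eqref{eq:commute} the elements $a_{-2n},\ldots,a_{2n}$ commute modulo $N_\rho$, which gives (i). For (ii), take a word of length at most $n$ for $g$, move all letters $t^{\pm1}$ to the right using $t^ia=a_it^i$, and apply (i).
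\end{proof}

\section{Bounding the conjugacy separability}\label{sec:conj}
Conjugacy of two short elements can be decided in one explicit finite quotient. The proof is the usual computation of conjugators in a lamplighter group, followed by a correction inside $N_\rho$.

\begin{proposition}\label{prop:local}
Let $\rho\in R$ and $4n\leq\rho$. Let $g_1,g_2\in G$ have norm at most $n$, and suppose that $\pi_\infty(g_i)=(f_i,s)$ with the same $s\geq0$. Put $\ell=s$ if $s>0$, and $\ell=2q(\rho)$ if $s=0$. Let
$$\varphi:G\rightarrow\Big(\prod_{r\leq\rho}\ \prod_{m\in M(r)}W_m\Big)\times L_\ell$$
be the natural map. If $\varphi(g_1)$ and $\varphi(g_2)$ are conjugate in $\varphi(G)$, then $g_1$ and $g_2$ are conjugate in $G$.
\end{proposition}
\begin{proof}
Choose $z\in G$ with $\varphi(zg_1z\inv)=\varphi(g_2)$, and let $j$ be the exponent sum of $t$ in $z$. If $s>0$, we may multiply $z$ on the right by any power of $g_1$. If $s=0$, every $m$ in the product divides $\ell$, so $\varphi(t^\ell)=1$ and we may multiply $z$ by any power of $t^\ell$. In both cases we can arrange that $\abs j\leq\ell/2$.

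The images of $g_1$ and $g_2$ in $L_\ell$ lie in its abelian base group, on which $z$ acts as multiplication by $X^j$. Hence
$$f_2-X^jf_1=(1-X^\ell)u$$
for some Laurent polynomial $u$. We claim that $w=a^ut^j$ conjugates $g_1$ to $g_2$ modulo $N_\rho$. Recall that $g_i\equiv a^{f_i}t^s$ by Lemma~\ref{lem:normalform}(ii).

If $s=0$, then $f_2-X^jf_1$ is supported in an interval of length $\abs j+2n\leq q(\rho)+2n<\ell$. So $u=0$ by \eqref{eq:support}, and $wg_1w\inv\equiv a^{X^jf_1}=a^{f_2}\equiv g_2$.

If $s>0$, then $\abs j\leq n$, so $X^jf_1$ and $f_2$ are supported in $[-2n,2n]$. By \eqref{eq:support} the same holds for $u$ and $X^su$. Lemma~\ref{lem:normalform}(i) now gives
$$wg_1w\inv\equiv a^u\,a^{X^jf_1}\,(a^{X^su})\inv\,t^s\equiv a^{f_2}t^s\equiv g_2,$$
which proves the claim.

The exponent sum of $t$ in $zw\inv$ is zero, so each $\pi_{r,m}(zw\inv)$ lies in the base group of $W_m$. There is therefore some $v\in N_\rho\leq G$ such that $vw$ agrees with $z$ in all coordinates $(r,m)$ with $r\leq\rho$. In all other coordinates, including $L$, it agrees with $w$. Thus $vw$ conjugates $g_1$ to $g_2$ in every coordinate.
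\end{proof}

\begin{corollary}\label{cor:conjupper}
If $\rho\in R$ and $4n\leq\rho$, then $\conj_G^S(n)\leq120^{8q(\rho)}$. In particular $G$ is conjugacy separable.
\end{corollary}
\begin{proof}
Let $g_1,g_2$ be non-conjugate of norm at most $n$, with $\pi_\infty(g_i)=(f_i,s_i)$. If $s_1\neq s_2$, they have distinct images in the abelian quotient $\ZZ_\rho$, since $\abs{s_1-s_2}\leq2n<\rho$. Otherwise, after inverting both elements if necessary, Proposition~\ref{prop:local} shows that they remain non-conjugate in $\varphi(G)$. By \eqref{eq:sum}, this group has order at most $120^{6q(\rho)+\ell}\leq120^{8q(\rho)}$.
\end{proof}

\section{The gap between $\rf$ and $\conj$}\label{sec:gap}
Three bounds remain. The first shows that the large members of $M(r)$ are never needed to detect a short element.

\begin{lemma}\label{lem:rfupper}
If $\rho\in R$ and $4n\leq\rho$, then $\rf_G^S(n)\leq120^{p(\rho)}$.
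\end{lemma}
\begin{proof}
Let $g\neq1$ have norm at most $n$. If $\pi_\infty(g)$ is non-trivial, then by Lemma~\ref{lem:normalform}(ii) and \eqref{eq:support} it survives in $L_\rho$, which has order at most $120^{p(\rho)}$.

Otherwise, by Lemma~\ref{lem:normalform}(ii), $g$ lies in $N_\rho$ and is a word in $a_{-n},\ldots,a_n$. Choose $r\leq\rho$ and $m\in M(r)$ with $\pi_{r,m}(g)\neq1$. If $m\leq p(\rho)$, we are done. If not, then $p(r)\leq p(\rho)<2q(r)$, so $m'=p(\rho)$ also belongs to $M(r)$. In the factors with indices $(r,m)$ and $(r,m')$, the word involves only the positions $k=-n,\ldots,n+r$. These are distinct modulo $m$ and modulo $m'$, because $2n+r<3\rho\leq m'<m$. In both factors, the entry of $g$ in position $k$ is thus found by substituting $x$ for $a_k$, $y$ for $a_{k-r}$, and $1$ for all other letters. Hence $\pi_{r,m'}(g)\neq1$ as well.
\end{proof}

For the lower bounds, fix $r\in R$ and let $c=[a_r,a_0]$, so that $\norm c\leq4r+4\leq8r$. By Lemma~\ref{lem:commutator}, $\pi_{r,m}(c)=\gamma_{[r]}$ for every $m\in M(r)$, and all other coordinates of $c$ are trivial.

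\begin{lemma}\label{lem:rflower}
$\rf_G^S(8r)\geq60^{p(r)}$.
\end{lemma}
\begin{proof}
We have $1\neq c\in\prod_{m\in M(r)}B_{r,m}$. A quotient map that does not kill $c$ is non-trivial on some $B_{r,m}$, and hence injective on it by Lemma~\ref{lem:base}. Its image has order at least $60^m\geq60^{p(r)}$.
\end{proof}

\begin{lemma}\label{lem:conjlower}
$\conj_G^S(18r)\geq60^{2q(r)}$.
\end{lemma}
\begin{proof}
The elements $g_1=t^2$ and $g_2=ctc\inv t$ have norm at most $18r$. They differ only in the coordinates $(r,m)$ with $m\in M(r)$, where they equal
$$\tau^2\qquad\text{and}\qquad\gamma_{[r]}\gamma_{[r+1]}\inv\tau^2.$$
For the even value $m=2q(r)$, the $(m/2)$-th powers of these two elements are $1$ and
$$\gamma_{[r]}\gamma_{[r+1]}\inv\gamma_{[r+2]}\gamma_{[r+3]}\inv\cdots\gamma_{[r+m-2]}\gamma_{[r+m-1]}\inv\neq1.$$
So $g_1$ and $g_2$ are not conjugate. For odd $m$, the element $v_m=\gamma_{[r]}\gamma_{[r+2]}\cdots\gamma_{[r+m-1]}\in B_{r,m}$ satisfies
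$$v_m\tau^2v_m\inv=\gamma_{[r]}\gamma_{[r+m+1]}\inv\tau^2=\gamma_{[r]}\gamma_{[r+1]}\inv\tau^2.$$
The product of these $v_m$ lies in $G$ and conjugates $g_1$ to $g_2$ modulo $B_{r,2q(r)}$. A quotient map that keeps $g_1$ and $g_2$ non-conjugate is therefore non-trivial on $B_{r,2q(r)}$, and hence injective on it by Lemma~\ref{lem:base}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The group $G$ is $2$-generated, and it is conjugacy separable by Corollary~\ref{cor:conjupper}. Given $n\in\NN$, choose $\rho\in R$ with $4n\leq\rho\leq4bn$. Lemmas~\ref{lem:rflower} and~\ref{lem:conjlower} give
$$F_1(n)\leq e^{p(\rho)}\leq\rf_G^S(32bn),\qquad F_2(n)\leq e^{q(\rho)}\leq\conj_G^S(72bn).$$
In the other direction, note that $120<e^5$, $p(\rho)\leq3\log F_1(\rho)$ and $q(\rho)\leq3\log F_2(\rho)$. So Lemma~\ref{lem:rfupper}, Corollary~\ref{cor:conjupper} and \eqref{eq:cube} give
$$\rf_G^S(n)\leq F_1(\rho)^{15}\leq F_1(4b^4n),\qquad\conj_G^S(n)\leq F_2(\rho)^{120}\leq F_2(4b^6n).$$
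Hence $\rf_G\simeq F_1$ and $\conj_G\simeq F_2$.
\end{proof}

\end{document}
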